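\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-complete pluripolar graphs]
{Non-complete pluripolar graphs from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D_1\subset D_2$ be plane domains such that $D_2\setminus D_1$
accumulates somewhere in $D_2$. Edigarian and Wiegerinck proved that $D_1$
is the domain of existence of a function whose graph fails to be complete
pluripolar in $D_2\times\CC$. We give a short proof, based on one use of the
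maximum principle and one use of Fubini's theorem. It also gives an example
on the disc that is smooth up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a domain $\Omega\subset\CC^2$ is \emph{complete pluripolar} in
$\Omega$ if it equals $\{h=-\infty\}$ for some $h\in\psh(\Omega)$.
A conjecture of Levenberg, Martin and Poletsky \cite{LMP} predicted this
property, with $\Omega=\CC^2$, for the graph
\begin{equation*}
\Gamma_f=\{(z,f(z)): z\in D\}
\end{equation*}
of a holomorphic function $f$ over its domain of existence $D\subset\CC$.
Here $D$ is the \emph{domain of existence} of $f$ if at every $p\in D$ the
Taylor series of $f$ has radius of convergence $\dist(p,\partial D)$; this
excludes continuation through any boundary point, from any side. Edigarian
and Wiegerinck \cite{EW1} disproved the conjecture by the following theorem,
of which we give a simpler proof.

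\begin{theorem}\label{main}
Suppose that $D_1\subset D_2\subset\CC$ are domains and that
$D_2\setminus D_1$ has a density point (that is, an accumulation point) in
$D_2$. Then $D_1$ is the domain of existence of a holomorphic function $f$
for which $\Gamma_f$ is not complete pluripolar in $D_2\times\CC$.
\end{theorem}

The hypothesis cannot be dropped, by Wiegerinck's theorem on isolated
singularities \cite{W}. A special case concerns the unit disc $\DD$.

\begin{corollary}\label{disc}
Some holomorphic function on $\DD$ has the unit circle as its natural
boundary and a graph that is not complete pluripolar in $\CC^2$.
\end{corollary}

In Theorem~\ref{smooth} we also recover the smooth example of \cite{EW1},
for which no separate construction is now needed.

The proof in \cite{EW1} uses thin sets, Wiener's criterion, a symmetrization
by rotations and estimates of harmonic measure. Siciak \cite{Si} related the
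example to pseudocontinuation, and Edlund and J\"oricke \cite{EJ} related it
to fine analytic continuation. For functions with a polar set of
singularities, a criterion in terms of thinness is given in \cite{EW2}. The
shortest derivation of non-completeness known to us is that of Edigarian,
El Marzguioui and Wiegerinck \cite{EEW}. It rests on Fuglede's theory of
finely subharmonic and finely holomorphic functions, and it leaves
non-extendibility to be proved separately. We use neither harmonic measure,
nor thinness, nor the fine topology, and no result of these papers.

We do borrow ideas. From \cite{EW1} we take the plan of summing simple
fractions with small coefficients and composing a plurisubharmonic function
with approximants that all have the same value at one point. Weighted sums
of the functions $\log|z-a_j|$ are a standard way of keeping away from the
poles, see \cite[Example 2]{EJ} and \cite[Section 4]{EEW}. The
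simplification is to let one \emph{finite} sum of logarithms both define the
set on which the maximum principle is applied and serve as the comparison
function there, as in Hadamard's three circles theorem. Non-extendibility is
obtained from random coefficients, an idea that for power series goes back
to Borel and Steinhaus \cite{St}.

\section{A point in the pluripolar hull}

For a pluripolar set $E\subset\Omega$, the \emph{pluripolar hull}
$E^\ast_\Omega$ consists of the points of $\Omega$ at which every
$h\in\psh(\Omega)$ with $h|_E=-\infty$ takes the value $-\infty$. Thus $E$
is not complete pluripolar in $\Omega$ if $E^\ast_\Omega$ has a point
outside $E$. We write $\DD_r=\{z\in\CC:|z|<r\}$.

Two textbook facts will be used (see \cite{K,R}); in both, a subharmonic
function may be identically $-\infty$. The composition of a plurisubharmonic
function with a holomorphic map of one variable is subharmonic. A function
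that is subharmonic near a compact set $K\subset\CC$ attains its maximum
over $K$ on $\partial K$.

Given a point $a\in\CC\setminus D_1$ and poles
$a_j\in\CC\setminus(D_1\cup\{a\})$, we consider
\begin{equation}\label{series}
f(z)=\sum_{j=1}^\infty c_j\,\frac{z-a}{z-a_j},
\qquad\text{where }\sum_{j=1}^\infty|c_j|<\infty .
\end{equation}
Since $|z-a_j|\ge\dist(z,\partial D_1)$ for $z\in D_1$, the partial sums
$f_n$ converge to $f$ locally uniformly on $D_1$. Note that $f_n(a)=0$ for
all $n$.

\begin{theorem}\label{hull}
Let $D_1\subset D_2$ be domains with $0\in D_1$ and
$\overline\DD\subset D_2$. Let $a\in\DD\setminus D_1$, and let $\{a_j\}$ be
any sequence in $\CC\setminus(D_1\cup\{a\})$. There are numbers
$0<R_j\le2^{-j}$ such that, whenever $|c_j|\le R_j$ for all $j$, the
function \eqref{series} satisfies
$(a,0)\in(\Gamma_f)^\ast_{D_2\times\CC}$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We choose the $R_j$. Fix $r>0$ with
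$\overline\DD_r\subset D_1$; then $r<|a|<1$. The functions
$q_j(z)=|z-a_j|/(1+|a_j|)$ satisfy $q_j\le1$ on $\overline\DD$ and
$q_j(a)>0$. Put $\delta=-\frac12\log|a|>0$, take $\eps_j>0$ so small that
$\eps_j\log q_j(a)\ge-2^{-j}\delta$, and set
\begin{equation*}
R_j=2^{-j}r^{1/\eps_j}.
\end{equation*}

\smallskip
\emph{Step 2.} Let $|c_j|\le R_j$. We bound $f_n$ on the compact set
\begin{equation*}
K_n=\{z: r\le|z|\le1,\ u_n(z)\ge0\},\qquad
u_n(z)=-\log|z|+\sum_{j=1}^n\eps_j\log q_j(z).
\end{equation*}
We have $u_n(a)\ge\delta$, so $a\in K_n$. For $z\in K_n$ and $j\le n$,
\begin{equation*}
0\le u_n(z)\le-\log r+\eps_j\log q_j(z),
\end{equation*}
and hence $|z-a_j|\ge q_j(z)\ge r^{1/\eps_j}$. Therefore $f_n$ has no pole
in $K_n$, and $|f_n(z)|\le|z-a|\sum_{j\le n}2^{-j}\le2$ there.

\smallskip
\emph{Step 3.} Let $h\in\psh(D_2\times\CC)$ equal $-\infty$ on $\Gamma_f$.
After subtracting a constant, $h\le0$ on
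$\overline\DD\times\overline\DD_2$. Fix $N>0$. The set $\{h<N\log r\}$ is
open and contains the graph of $f$ over the circle $|z|=r$. By uniform
convergence it contains the graph of some $f_n$ over that circle. For this
$n$, the function
\begin{equation*}
v(z)=h(z,f_n(z))+Nu_n(z)
\end{equation*}
is subharmonic near $K_n$.

We claim that $v(z)\le0$ for $z\in\partial K_n$. If $|z|=r$, this follows
from the choice of $n$, because $u_n(z)\le-\log r$. If $|z|>r$, then
$u_n(z)=0$, since $u_n$ is continuous near $K_n$ and $u_n\le0$ on the unit
circle. So in this case $v(z)=h(z,f_n(z))\le0$ by Step~2.

The maximum principle now gives $v(a)\le0$. As $f_n(a)=0$, this means that
\begin{equation*}
h(a,0)\le-Nu_n(a)\le-N\delta .
\end{equation*}
Since $N$ was arbitrary, $h(a,0)=-\infty$.
\end{proof}

It remains to find, within the bounds $|c_j|\le R_j$, coefficients for which
$f$ cannot be continued.

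\section{Sums that do not extend}

Simple fractions with summable coefficients can cancel, even to the point of
summing to zero on a disc (see \cite{BSZ}). The next lemma shows that
cancellation is exceptional, wherever the poles are placed.

\begin{lemma}\label{random}
Let $D_1$ be a domain, let $a\in\CC\setminus D_1$, and let $\{a_j\}$ be a
sequence in $\CC\setminus(D_1\cup\{a\})$ whose closure contains
$\partial D_1$. Let $R_j>0$ with $\sum R_j<\infty$, and give
$\prod_j[0,R_j]$ the product of the normalized Lebesgue measures. Then for
almost every $c=\{c_j\}$ in this product, $D_1$ is the domain of existence
of the function \eqref{series}.
\end{lemma}

\begin{proof}
Let $\rho_c(p)$ be the radius of convergence of the Taylor series of $f$ at
$p\in D_1$. The Taylor coefficients are continuous in $c$, so $\rho_c(p)$ is
a Borel function of $c$ by the Cauchy--Hadamard formula.

Fix $p$ and $j$. If two different sequences $c$ agree except in the $j$-th
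place, their sums differ by a non-zero multiple of $(z-a)/(z-a_j)$, whose
Taylor series at $p$ has radius of convergence $|p-a_j|$. So at most one of
the two satisfies $\rho_c(p)>|p-a_j|$. By Fubini's theorem, this inequality
holds only for a null set of $c$.

Discard these null sets for all $j$ and all $p$ in a countable dense subset
of $D_1$. For the remaining $c$ we have, on that subset,
\begin{equation*}
\rho_c(p)\le\inf_j|p-a_j|\le\dist(p,\partial D_1).
\end{equation*}
The bound extends to all $p\in D_1$, because
$\rho_c(p)\le\rho_c(p')+|p-p'|$ for $p'$ near $p$. The reverse inequality
$\rho_c(p)\ge\dist(p,\partial D_1)$ holds for every holomorphic function on
$D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=\CC\setminus D_1$. The set $X'$ of accumulation points of $X$ is
closed, meets $D_2$ and misses $D_1$. As $D_2$ is connected, there is a
point $a\in D_2\cap\partial X'$. It is not an interior point of $X$, since
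such points are interior to $X'$. Hence $a\in\partial D_1$, so $a$ lies in
an open disc with centre in $D_1$ and closure in $D_2$. After an affine
change of the variable $z$, this disc is $\DD$.

Let $\{a_j\}$ be a dense sequence in $X\setminus\{a\}$. Since $a\in X'$, its
closure is $X$, which contains $\partial D_1$. Take the $R_j$ from
Theorem~\ref{hull} and then the $c_j\in[0,R_j]$ from Lemma~\ref{random}.
The resulting $f$ has domain of existence $D_1$, and the point $(a,0)$
belongs to $(\Gamma_f)^\ast_{D_2\times\CC}$ but not to $\Gamma_f$.
\end{proof}

\begin{theorem}\label{smooth}
The function in Corollary~\ref{disc} can be taken of class $C^\infty$ on
$\overline\DD$, and such that neither $\Gamma_f$ nor its closure is complete
pluripolar in $\CC^2$.
\end{theorem}

\begin{proof}
By scaling, it is enough to find such a function on $D_1=\DD_{1/2}$. Let
$D_2=\CC$ and $a=3/4$, and let $\{a_j\}$ be dense in
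$\CC\setminus(\overline{D_1}\cup\{a\})$. Decrease the $R_j$ of
Theorem~\ref{hull} until $R_j(z-a)/(z-a_j)$ and its first $j$ derivatives
are bounded by $2^{-j}$ on $\overline{D_1}$, and then apply
Lemma~\ref{random}. The series \eqref{series} and all its differentiated
series converge uniformly on $\overline{D_1}$, so
$f\in C^\infty(\overline{D_1})$. Finally, the point $(a,0)$ lies in
$(\Gamma_f)^\ast_{\CC^2}$ and outside the closure of $\Gamma_f$.
\end{proof}

\begin{remark}
In \cite{EW1} non-extendibility is obtained by placing the poles at the
boundary points nearest to a dense subset of $D_1$. Such poles may include
$a$, which then has to be removed by a further argument. For instance, if
$\CC\setminus D_1=\{0,1,\frac12,\frac13,\dots\}$, then $a=0$ is forced, and
it is the nearest boundary point for the whole left half-plane.
Lemma~\ref{random} avoids this difficulty because the poles are prescribed
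in advance.
\end{remark}

\end{document}
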